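# The k log k term in MinHash: avoidable for similarity sketching, necessary for independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fastest known MinHash sketches with strong concentration need $O(n+k\log k)$ time to produce $k$ coordinates from a set of size $n$. We give a sketch that takes optimal expected time $O(n+k)$. Each coordinate is an exact MinHash, the variance is at most $1+\eta$ times that of independent coordinates, and a Bernstein tail bound holds. We then prove that independent coordinates cannot be computed this fast: with $O(\log k)$-bit words, every algorithm needs $\Omega(k\log k)$ hash evaluations. Finally, we compute $k$ independent weighted MinHashes in time $O(n+k\log k)$ for arbitrary weights.

## 1. Introduction

A *MinHash* gives the keys i.i.d. continuous priorities and maps a set to its key of least priority, the *winner*. Nonempty sets $A,B$ have the same winner with probability $J=|A\cap B|/|A\cup B|$. A sketch consists of $k$ MinHashes, which we call *columns*. Let $X$ be the number of columns in which the sketches of $A$ and $B$ agree. For nonnegative vectors $x,y$, weighted MinHash does the same with $J=\sum_i\min(x_i,y_i)/\sum_i\max(x_i,y_i)$.

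The basic algorithmic question is whether an input with $n$ nonzero entries can be sketched in time $O(n+k)$. It has two versions.

* *Similarity sketching* [3] asks for one sketch, valid for sets of all sizes, in which each column agrees with probability exactly $J$ and $X$ is strongly concentrated.
* *Independent MinHash* asks for independent columns.

### Previous results

The direct algorithms take time $O(nk)$, both for sets (Broder [1]) and for weighted sets (Ioffe [9]). One-permutation hashing [11] takes time $O(n+k)$ but leaves columns empty. Filling them by copying [15] loses concentration on small sets, as explained in [3]. The improved filling rule of Mai et al. [12] costs $O(k\log k)$.

The best bound for similarity sketching is $O(n+k\log k)$, with Chernoff bounds, due to Dahlgaard, Knudsen and Thorup [3]. Ertl's ProbMinHash [5] reaches the same running time.

For independent columns, Ertl [4] first broke the $O(nk)$ bound. Christiani's DartMinHash [2] takes time $O(k\log k+n\log(\|x\|_1+1/\|x\|_1))$. I know of no previous superlinear lower bound for either problem.

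### New results

As in these works, the upper bounds assume a fully random unit-cost hash function with values in $[0,1)$. We write $\log$ for $\log_2$.

**Theorem 1 (linear-time sketching).** Fix $\eta>0$. For all $k\ge16$ and $1\le b\le\log\log k$ there is a sketch with $k$ columns such that:

1. Every column is an exact MinHash.
2. A set of any size $n$ is sketched in expected time $O(n+(k/b)\log\log k)$.
3. For any two sets, $\operatorname{Var}X\le(1+\eta)\,kJ(1-J)$.
4. For an absolute constant $c>0$, any two sets with $0<J<1$, and all $y>0$,
$$\Pr[|X-kJ|\ge y]\le2\exp\Big(-c\min\Big\{\frac{y^2}{kJ(1-J)},\frac yb\Big\}\Big).$$

The sketch uses random tables of size $k^{1+1/b}\log^{O(1)}k$, drawn once and shared by all sets.

With $b=\log\log k$ the time is $O(n+k)$ and the tables have size $k^{1+o(1)}$. The Chernoff bound $2e^{-\Omega(\delta^2kJ)}$ then holds for every relative error $\delta\le1/\log\log k$. With constant $b$ it holds for all $\delta\le1$, in time $O(n+k\log\log k)$.

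For the lower bound, computation is free. The algorithm has free access to a random string $\sigma$ of $k^3$ bits, which models preprocessing. It pays only for adaptive *probes* to an independent, uniformly random function $\omega:\{0,1\}^w\to\{0,1\}^w$. On input $S$ it outputs $\mathcal A(S)\in S^k$, determined by $S,\sigma,\omega$. Call it *faithful* if, on every family of at most $k^{30}$ inputs, the joint law of its outputs is within total variation distance $1/10$ of that of $k$ independent MinHashes.

**Theorem 2 (lower bound).** There are constants $c,n_0>0$ such that the following holds for $n_0\le n\le\sqrt k$. Suppose an algorithm is faithful on the nonempty sets of size at most $n$ in a universe of size at least $k^{25}$. Then on some such set its expected number of probes is at least
$$c\,k\ln^2(n)/w.$$

For $w=O(\log k)$ and $n=k^{\Omega(1)}$ this is $\Omega(k\log k)$. It is tight for polynomial universes, by the coupon-collector algorithm of Section 5 run on unit weights with $O(\log k)$ bits of precision.

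**Theorem 3 (arbitrary weights).** With unit-cost real arithmetic as in [2], $k$ independent weighted MinHashes of any vector with $n\ge1$ nonzero entries can be computed in expected time $O(n+k\log k)$.

Section 5 also extends the linear-time sketch to weighted sets with $\|x\|_1=\Theta(1)$, the regime in which DartMinHash is fastest.

**Limitations.** The constants are large, and the tail exponent loses a constant factor against [3]. I do not know whether linear time is possible with constant $b$, or for weighted sets of unrestricted norm.

## 2. The sketch

In earlier algorithms the keys throw darts at random columns until every column is hit. After $ck$ darts only about $ke^{-c}$ columns are undecided, yet all further darts must still be generated. We correlate the darts so that undecided columns can search backwards and meet the keys in the middle.

### 2.1 Construction

Assume $k$ is a power of two. Otherwise round it up and discard the surplus columns. The proofs still apply when only retained columns are counted and $\eta$ is halved.

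**Blocks.** *Epoch* $s=0,\dots,\log k$ splits the columns into $2^s$ consecutive blocks, numbered $r=2^s,\dots,2^{s+1}-1$. Block $r$ has $K_r=k/2^s$ columns.

**Forest.** Let $H=\lfloor\log\log k\rfloor$. The nodes of height $\ell\le H$ are the integer intervals $[a2^\ell,(a+1)2^\ell)\subseteq[0,2k)$, except $\{0\}$. Under inclusion they form a binary forest whose leaves are the blocks. Let $K_u$ be the minimum of $K_r$ over the leaves $r$ below $u$.

Fix a power of two $\Gamma$, large in terms of $\eta$, and put
$$D_0=1,\qquad D_\ell=\Gamma\,2^{16\ell+\lceil2^\ell/b\rceil}\quad(\ell\ge1).$$
A node $u$ of height $\ell$ divides $[0,1)$ into $B_u=K_uD_\ell$ equal intervals, its *bins*. A child $v$ has $K_v\le2K_u$, so $B_v$ divides $B_u$. We identify the bins of a leaf with the columns of its block.

**Hash functions.** Each root $u$ has an independent fully random function $h_u$ from keys to $[0,1)$. A left child $v$ of a node $u$ uses $h_v=h_u$. A right child uses $h_v=\pi_v\circ h_u$. Here $\pi_v$ is an independent uniform permutation of the bins of $u$, acting on each bin by translation. We store all $\pi_v$ and their inverses, which takes $O(kD_H\log k)=k^{1+1/b}\log^{O(1)}k$ words.

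**Priorities.** Key $i$ *hits* column $j$ in epoch $s$ if $h_r(i)$ lies in the bin of $j$, where $r$ is the block of epoch $s$ containing $j$. Its priority in column $j$ is $s+h_r(i)$ for the first such $s$. In the last epoch every key hits every column, so this is well defined.

Given the permutations, the priorities of different keys in a column are i.i.d. and continuous. This proves part 1 of Theorem 1.

### 2.2 Running time

Let $|S|=n$, and call $c_s=n2^s/k$ the *load* of epoch $s$. We process the epochs in order and stop when every column has been hit. Each $h_r$ is fully random. Hence, for $s\ge1$,
$$\Pr[\text{column }j\text{ is undecided before epoch }s]\le(1-2^{s-1}/k)^n\le e^{-c_s/2}.\tag{1}$$

Suppose $u$ is an ancestor of $r$ of height $\ell$ with $K_u=K_r$. A bin of $r$ pulls back to exactly $D_\ell$ bins of $u$. The inverse permutations list these bins and their translations in time $O(D_0+\dots+D_\ell)=O(D_\ell)$.

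In epoch $s$, let $\ell\le H$ be maximal with $D_\ell\le e^{c_s/4}$. There are three cases.

**(a) $s=0$ or $\ell=0$.** Compute $h_r(i)$ for all keys and all blocks of the epoch, and update the columns. This costs $O(kc_s)$.

**(b) $1\le\ell\le s$.** Compute $h_u(i)$ top-down for all keys and all $2^{s-\ell}$ nodes $u$ of height $\ell$ in the epoch. For each $u$, record the leftmost key of every occupied bin in a scratch array, and erase these entries after use. This costs $O(kc_s/2^\ell)$. Each undecided column inspects its $D_\ell$ bins.

**(c) $\ell>s\ge1$.** Each undecided column inspects its $D_{s+1}$ bins at the node $[0,2^{s+1})$. That node uses the function $h$ of the first root. We bucket $S$ by $\lfloor kh(i)\rfloor$ once for all epochs, in time $O(n+k)$. Every inspected bin lies in one bucket, which we scan.

In (a) and (b), if $s<H$, the descent starts at $[0,2^{s+1})$, whose function is $h$.

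To bound a scan in (c), condition on the permutations and on the column being undecided. The values $h(i)$ are then independent and uniform outside a set of measure less than $2^s/k\le1/2$. So each bucket has expected size at most $2n/k\le c_s$.

We build the list of undecided columns once, when case (a) ends, and filter it afterwards. By (1), the total expected work for these columns is
$$O\Big(\sum_{s:\,c_s\ge1}k(1+c_s)e^{-c_s/4}\Big)=O(k).$$

Epoch 0 costs $O(n)$. A later epoch that chooses $\ell<H$ has $c_s<4\ln D_{\ell+1}$. Since the loads double, the forward work of all these epochs is
$$O\Big(k\sum_{\ell<H}2^{-\ell}\ln D_{\ell+1}\Big)=O(k+kH/b).$$
By (1), the expected forward work of the later epochs that choose $\ell=H$ is
$$O\Big(k2^{-H}\sum_sc_s\min\{1,ke^{-c_s/2}\}\Big)=O(k2^{-H}\log k)=O(k).$$
This proves part 2.

## 3. Concentration

Let $S=A\cup B$ and $n=|S|$. Colour $A\cap B$ red and the other keys blue. Then $X$ is the number of columns whose winner in $S$ is red. Swapping the colours replaces $X$ by $k-X$, so we may assume that the red fraction $J$ is at most $1/2$.

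### 3.1 A population process

Let $P_u$ be the set of keys of $S$ that are leftmost in their bin of $u$ under $h_u$. Put $Q_u=S$ for a root, and $Q_u=P_p$ if $u$ has parent $p$. The permutations translate whole bins, so $P_u$ is obtained from $Q_u$ by keeping the leftmost key in each bin of $u$. Write

* $d_u=|Q_u|-|P_u|$ for the number of keys *deleted* at $u$;
* $z_u$ for the red fraction of $Q_u$, so that $|Q_u|z_u\le nJ$;
* $E_r$ for the number of empty bins at leaf $r$.

A *fresh placement* at a root gives the keys i.i.d. uniform positions in $[0,1)$. At a node $u$ with parent $p$, it is a uniform injection of $Q_u$ into the $B_p$ equal subintervals of $[0,1)$.

**Lemma 4.** The joint law of all sets $P_u$, together with the assignments of the sets $P_r$ to the bins of the leaves, is the same as if every node drew an independent fresh placement.

*Proof.* Reveal the sets top-down. Suppose that, given what has been revealed, the placements at the next nodes are fresh and independent. Consider one such node $u$. Permuting its bins preserves the law of the placement and does not change $P_u$. So, given $P_u$, its assignment to the bins of $u$ is a uniform injection. The left child inherits this injection. The right child composes it with an independent uniform permutation, which gives an independent uniform injection. This maintains the hypothesis. ∎

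Put $G_\ell=D_\ell^{1/8}$ and fix $\lambda$ with $|\lambda|\le1/(250b)$. Since $20/250<(\ln2)/8$,
$$4^\ell e^{20|\lambda|2^\ell}\le G_\ell\qquad(\ell\ge1).\tag{2}$$

Let $c(r)=n/K_r$ be the load of leaf $r$. A node of height $\ell$ is *dense* if $\ell=0$, or if $c(r)\ge G_\ell$ for every leaf $r$ below it. Otherwise it is *sparse*. Descendants of dense nodes are dense. We call the maximal dense nodes *tops*. They partition the leaves, and the whole classification is deterministic.

The loads below a node of height $\ell$ differ by a factor of at most $2^\ell$. Thus a sparse node $u$ of height $\ell$ satisfies
$$c(r)\le G_\ell^2\text{ for all }r\text{ below }u,\qquad n/B_u\le G_\ell^{-6}.\tag{3}$$
It also contains a leaf with $G_\ell>c(r)>nr/(2k)$. Therefore
$$\text{there are at most }2kG_\ell/n\text{ sparse nodes of height }\ell.\tag{4}$$

### 3.2 A martingale decomposition

Generate the process of Lemma 4 in two stages. First draw the unlabelled set of occupied positions at every node. This determines which positions survive and which columns each leaf decides. Then, independently at each node, draw a uniform bijection from the parent's surviving positions (or from $S$) to the node's occupied positions.

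Let $\mathcal F$ consist of the first stage and the bijections strictly below the tops. It determines:

* the number $N_u\le2^\ell|P_u|$ of columns decided below each node $u$ of height $\ell$;
* the number $a_{v,i}\le2^\ell$ of columns won by position $i$ of each top $v$ of height $\ell$.

Let $\chi_{u,i}$ indicate that position $i$ of $u$ holds a red key. The red fraction of $P_u$ is
$$z_u-\frac1{|P_u|}\sum_{i\text{ deleted}}(\chi_{u,i}-z_u).$$
Telescoping from the roots to the tops gives
$$X-kJ=\sum_{v\text{ top}}\sum_ia_{v,i}(\chi_{v,i}-z_v)-\sum_{u\text{ sparse}}\frac{N_u}{|P_u|}\sum_{i\text{ deleted}}(\chi_{u,i}-z_u).\tag{5}$$

Given $\mathcal F$, reveal the remaining bijections top-down. At each node the colour vector is a uniform permutation of a known vector. So the node terms in (5) are martingale differences.

Such a vector is negatively associated [10]. This means in particular that $\mathbb E\prod_ig_i(\chi_i)\le\prod_i\mathbb Eg_i(\chi_i)$ for nonnegative functions that are all nondecreasing or all nonincreasing. For a Bernoulli variable $\chi$ of mean $z$ and any $a\ge0$,
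$$\ln\mathbb Ee^{\pm\lambda a(\chi-z)}\le f(a,z):=a\min\{z\lambda^2ae^{|\lambda|a},\,|\lambda|\}.$$
Write $\ell(u)$ for the height of $u$, and define
$$\Phi=\sum_{v\text{ top}}\sum_if(a_{v,i},z_v)+\sum_{u\text{ sparse}}d_uf(2^{\ell(u)},z_u).$$
Applying these bounds node by node gives $\mathbb Ee^{\lambda(X-kJ)-\Phi}\le1$. By Cauchy–Schwarz,
$$\mathbb Ee^{\lambda(X-kJ)/2}\le(\mathbb Ee^\Phi)^{1/2}.\tag{6}$$

### 3.3 Bounding $\Phi$

Let $\phi(a)=\min\{J\lambda^2a,|\lambda|\}$, so that $\phi(2a)\le2\phi(a)$. Call a top $v$ *healthy* if $|Q_v|\ge n/2$. For a sparse node $u$ of height $\ell$, put
$$\gamma_u=f(2^\ell,z_u)+18\cdot2^\ell\phi(G_\ell^2).$$

**Lemma 5.** Always,
$$\Phi\le19J\lambda^2k+\sum_{u\text{ sparse}}\gamma_ud_u+8\sum_{v\text{ healthy}}\ \sum_{r\text{ below }v}\phi(c(r))E_r.$$

*Proof.* A healthy top has $z_v\le2J$. Each of its positions with exactly one win contributes at most $3J\lambda^2$. Over all healthy tops this is at most $3J\lambda^2k$.

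Now take a position with $a\ge2$ wins in a healthy top of height $\ell$. Then $\ell\ge1$, and by (2) the position contributes at most $2a\phi(G_\ell)$. At least $a-1\ge a/2$ of its wins occur after epoch 0. Charge $4\phi(c(r))$ to each such win, where $r$ is its leaf. This covers the contribution because $c(r)\ge G_\ell$.

A column won after epoch 0 was an empty bin in the previous epoch, whose load is half as large. So the charges total at most
$$8\sum_r\phi(c(r))E_r.\tag{7}$$
The leaves with $c(r)<1$ contribute at most $8J\lambda^2k\sum_{c_s<1}c_s\le16J\lambda^2k$ to (7).

It remains to pay for each unhealthy top $v$, of height $\ell$, and for the terms of (7) below it with $c(r)\ge1$. Such a top has a sparse parent. By (2) and $|Q_v|z_v\le nJ$, its own contribution is at most
$$|Q_v|f(2^\ell,z_v)\le n2^\ell\phi(G_{\ell+1}).$$
Each of the leaves in question has $E_r\le K_r\le n$, and $c(r)\le G_{\ell+1}^2$ by (3). So the amount to pay is at most $9n2^\ell\phi(G_{\ell+1}^2)$.

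Since $v$ is unhealthy, $n<2\sum_ud_u$, where $u$ ranges over its proper ancestors. Charge $18\cdot2^\ell\phi(G_{\ell+1}^2)$ to each deletion at these ancestors. The tops $v$ below a node $u$ satisfy $\sum_v2^{\ell(v)}\le2^{\ell(u)}$. Hence each deletion at $u$ is charged at most $18\cdot2^{\ell(u)}\phi(G_{\ell(u)}^2)$. ∎

**Lemma 6.** $\ln\mathbb Ee^\Phi=O(J\lambda^2k)$, with an absolute constant.

*Proof.* We no longer condition on $\mathcal F$. Run the process top-down, treating each sparse node, and each top with its subtree, as one step. We bound the conditional exponential moment of each term of Lemma 5 by a deterministic quantity.

*A sparse node $u$ of height $\ell$.* The set $Q_u$ determines $\gamma_u$. By the definitions and (2),
$$\gamma_u\le19|\lambda|2^\ell,\qquad|Q_u|\gamma_u\le19nJ\lambda^22^\ell G_\ell^2.$$
Place the keys one at a time. By (3), each lands in an occupied bin with conditional probability at most $n/B_u\le G_\ell^{-6}$. Using (2) again,
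$$\ln\mathbb E[e^{\gamma_ud_u}\mid\text{past}]\le|Q_u|G_\ell^{-6}\gamma_ue^{\gamma_u}\le19nJ\lambda^2G_\ell^{-3}.$$
By (4), these bounds sum to at most $38J\lambda^2k\sum_{\ell\ge1}G_\ell^{-2}=O(J\lambda^2k)$.

*A healthy top $v$ of height $\ell$.* Let $r$ be a leaf below $v$. In the original construction, any $q$ bins of $r$ pull back to a $q/K_r$ fraction of the positions at $v$. So they are all empty with conditional probability at most $(1-q/K_r)^{n/2}\le e^{-qc(r)/2}$. Expanding $e^{\theta E_r}=(1+(e^\theta-1))^{E_r}$ over sets of empty bins gives, for $\theta\ge0$,
$$\ln\mathbb E[e^{\theta E_r}\mid\text{past}]\le K_re^{-c(r)/2}(e^\theta-1).$$
Take $\theta=8\cdot2^\ell\phi(c(r))$. Then $e^\theta\le2+c(r)$: this is immediate for $\ell=0$, and otherwise follows from (2) and density. Hölder's inequality with exponent $2^\ell$ now gives
$$\ln\mathbb E\big[e^{8\sum_r\phi(c(r))E_r}\mid\text{past}\big]\le8J\lambda^2\sum_rK_r\,c(r)(2+c(r))e^{-c(r)/2},$$
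where $r$ ranges over the leaves below $v$. Summed over all tops, this is at most
$$8J\lambda^2k\sum_sc_s(2+c_s)e^{-c_s/2}=O(J\lambda^2k).\qquad∎$$

By (6), Lemma 6 and $J\le1/2$, there is an absolute constant $C$ with
$$\mathbb Ee^{\theta(X-kJ)}\le e^{C\theta^2kJ(1-J)}\qquad\text{for }|\theta|\le1/(500b).$$
Markov's inequality with $|\theta|=\min\{y/(2CkJ(1-J)),\,1/(500b)\}$ proves part 4.

### 3.4 The variance

Given $\mathcal F$, the node terms of (5) are orthogonal. Within a node, the colours have nonpositive conditional covariances. Also $\mathbb E[z_u\mid\mathcal F]=J$, so $\mathbb E[z_u(1-z_u)\mid\mathcal F]\le J(1-J)$ by concavity. Since $\sum_{v,i}a_{v,i}=k$,
$$\operatorname{Var}X\le J(1-J)\Big(k+\mathbb E\sum_{v,i}a_{v,i}(a_{v,i}-1)+\mathbb E\sum_{u\text{ sparse}}4^{\ell(u)}d_u\Big).$$

A position with $a\ge2$ wins has at least $a-1$ of them after epoch 0. Each is at a leaf of load at least $\max\{a,G_1\}$. By (1), the first expectation is therefore at most $k\sum_{c_s\ge G_1}c_se^{-c_s/2}$. By (2)–(4), the second is at most $2k\sum_{\ell\ge1}G_\ell^{-4}$. Both are below $\eta k/2$ when $\Gamma$ is large. This completes the proof of Theorem 1. ∎

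## 4. The lower bound

Notation in this section is independent of Sections 2 and 3. All $o(1)$ terms tend to zero as $n\to\infty$, uniformly in $k\ge n^2$. A *$q$-random set* contains each element of $[k]$ independently with probability $q$. Put
$$p=\frac{\ln n}{4n},\qquad\mu=pk\ge n,\qquad\varepsilon=(1-p)^{n-1}\ge\tfrac12n^{-1/4}.$$

The idea is as follows. With uniform priorities, a key has priority below $p$ in about $\mu$ columns. In an $\varepsilon$-random set of columns, none of the other $n-1$ keys has such a priority. The algorithm must account for the intersection of these two sets, and this takes $\Omega(\mu\log n)$ bits per key. The main work is to attribute the probes of an arbitrary algorithm to individual keys.

### 4.1 A disjointness lemma

The following lemma is in the spirit of lower bounds for lopsided set disjointness [13].

A *description* is a pair $M=(\nu,W)$, where $\nu$ is a distribution on subsets of $[k]$, and $W\subseteq[k]$ has size at most $100k/n$. Its *core* is
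$$C_M=W\cup\{j:\Pr_{Y\sim\nu}[j\in Y,\ |Y|\le2\mu]\ge n^{-1/2}\}.$$
A set $Y$ is *novel* for $M$ if $|Y|\le2\mu$ and $|Y\setminus C_M|\ge\mu/4$. A set $T$ *evades* $M$ if
$$\Pr_{Y\sim\nu}[Y\text{ is novel for }M\text{ and }Y\cap T\subseteq W]\ge1/2.$$

**Lemma 7.** Fix a family of at most $n^{\mu/20}$ descriptions. With probability $1-o(1)$, a $p$-random set is novel for all of them. With probability $1-o(1)$, an $\varepsilon$-random set evades none of them.

*Proof.* We have $|C_M|\le100k/n+2\mu\sqrt n\le kn^{-1/3}$. So a $p$-random set $Y$ satisfies
$$\Pr[|Y\cap C_M|\ge\mu/4]\le(4en^{-1/3})^{\mu/4}=o(n^{-\mu/20}).$$
Also $\mu/2\le|Y|\le2\mu$ with probability $1-o(1)$. A union bound proves the first claim.

For the second, fix $M$ and let $T$ be $\varepsilon$-random. Independently draw $Y_1,\dots,Y_r\sim\nu$, where $r=\lfloor\sqrt n/64\rfloor$. Step $a$ *succeeds* if $Y_a$ is novel, $Y_a\cap T\subseteq W$, and $Y_a$ has at least $\mu/8$ elements outside $C_M\cup Y_1\cup\dots\cup Y_{a-1}$.

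Suppose the earlier steps succeeded. Then $Z=(Y_1\cup\dots\cup Y_{a-1})\setminus C_M$ has at most $2\mu r$ elements. By the definition of the core,
$$\mathbb E\big[|Y_a\cap Z|\cdot\mathbf 1_{|Y_a|\le2\mu}\big]\le2\mu r/\sqrt n\le\mu/32.$$
If $T$ evades $M$, Markov's inequality shows that step $a$ succeeds with probability at least $1/2-1/4$.

If all steps succeed, $T$ misses the set $\bigcup_aY_a\setminus C_M$. This set is independent of $T$, and it then has at least $r\mu/8$ elements. Hence
$$\Pr[T\text{ evades }M]\le4^re^{-\varepsilon r\mu/8}=e^{-\Omega(n^{1/4}\mu)}.$$
Another union bound finishes the proof. ∎

### 4.2 Proof of Theorem 2

Let $t$ be the maximum expected number of probes over the inputs. Suppose, for a contradiction, that $tw\le10^{-5}k\ln^2n$. In particular $tw\le k^2$. We call the arguments of $\omega$ *cells*. The *ideal sketch* uses independent uniform priorities $\xi_{ij}\in[0,1]$.

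**Step 1: decoders.** Fix disjoint sets of keys $R,V$ with $|R|=k^5$ and $|V|=k^{24}$. The *decoder* of $i\in V$ runs $\mathcal A$ on all pairs $\{i,a\}$ with $a\in R$. It outputs the set $Y_i$ of columns in which $i$ loses to fewer than $\lceil p|R|\rceil$ keys of $R$. It makes at most $k^5t\le k^7$ probes in expectation.

For the ideal sketch, $Y_i=\{j:\xi_{ij}<\tau_j\}$, where $\tau_j$ is the $\lceil p|R|\rceil$-th smallest priority of $R$ in column $j$. This order statistic satisfies $\mathbb E|\tau_j-p|=O(k^{-5/2})$.

Let $m=k^{15}$. Choose distinct keys $g_1,\dots,g_m,i_1,\dots,i_n$ uniformly from $V$, and put
$$S=\{i_1,\dots,i_n\},\qquad Y=Y_{i_1},\qquad T=[k]\setminus\bigcup_{a\ge2}Y_{i_a},\qquad W=\{j:\mathcal A(S)_j=i_1\}.$$
For the ideal sketch, $Y\cap T\subseteq W$ always holds. So faithfulness gives
$$\Pr[Y\cap T\subseteq W]\ge0.9.\tag{8}$$
By symmetry $\mathbb E|W|=k/n$. Hence $|W|\le100k/n$ with probability at least $0.99$.

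**Step 2: remove popular cells.** This step resembles the elimination of likely queries in [8]. Let $\mathcal G$ consist of $\sigma$, the keys $g_1,\dots,g_m$, and all cells read by their decoders, with contents. A *clash* occurs if two of the decoders of $i_1,\dots,i_n$ read a common cell outside $\mathcal G$.

Consider the $m+2$ keys $g_1,\dots,g_m,i_a,i_{a'}$. Call a pair of them *exclusive* if some cell is read by exactly those two of the $m+2$ decoders. The number of exclusive pairs is at most half the total number of probes. Its expectation is therefore at most $(m+2)k^7/2$. By exchangeability, $\{i_a,i_{a'}\}$ is exclusive with probability at most $k^7/(m+1)$. There are at most $n^2\le k$ pairs $a,a'$, so
$$\Pr[\text{clash}]\le k^{-7}.\tag{9}$$

**Step 3: attribute probes to keys.** Let $P$ be the set of cells outside $\mathcal G$ that $\mathcal A$ reads on input $S$. Let $\mathcal F$ consist of $\mathcal G$, the tuple $(i_1,\dots,i_n)$, and $P$ with its contents. Then $\mathcal F$ determines $W$. Since $\mathcal F$ is the transcript of an adaptive procedure, all unread cells are conditionally independent and uniform.

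In the *independent experiment*, we draw $\mathcal F$ and run each of the $n$ decoders on its own independent completion of the unread cells. Couple this with the real experiment by sampling cells only when they are read. The two runs are identical until the first clash. So (9) holds in both experiments, and their laws of $(\mathcal F,Y,T)$ differ by at most $k^{-7}$.

Let $L_a\subseteq P$ consist of the cells that the decoder of $i_a$ reads with probability at least $k^{-3}$, given $\mathcal F$. If two of these sets intersect, the independent experiment clashes with conditional probability at least $k^{-6}$. By (9), the sets $L_a$ are thus pairwise disjoint except with probability at most $1/k$. When they are disjoint, $\sum_a|L_a|\le|P|$. Since $\mathbb E|P|\le t$, symmetry and Markov's inequality give
$$\Pr[|L_1|>100t/n]\le0.01+1/k.\tag{10}$$

Let $L$ be any set of cells outside $\mathcal G$, with specified contents. Define $\nu_L$ as the output law of the decoder of $i_1$ when $\mathcal G$ and $L$ are fixed and all other cells are uniform.

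In the independent experiment, resample the cells of $P\setminus L_1$ for the decoder of $i_1$ only. Its output changes only if the original run reads one of these cells. That has probability at most $k^{-3}\mathbb E|P|\le1/k$. We have shown:

> **(∗)** The law of $(\mathcal F,Y,T)$ is within $o(1)$ of a law under which, given $(\mathcal F,T)$, the set $Y$ has distribution $\nu_{L_1}$.

Let $\mathcal M$ be the family of all descriptions $(\nu_L,W')$ with $|L|\le100t/n$ and $|W'|\le100k/n$. It depends only on $(\mathcal G,i_1)$. For large $n$, our assumption on $tw$ gives
$$|\mathcal M|\le2^{300tw/n}(en)^{100k/n}\le\exp\Big(\frac{k\ln^2n}{80n}\Big)=n^{\mu/20}.$$
Put $M=(\nu_{L_1},W)$. By (10) and the bound on $|W|$,
$$\Pr[M\in\mathcal M]\ge0.98-o(1).\tag{11}$$

**Step 4: the removed cells reveal little.** By faithfulness, we can couple $(\sigma,\omega)$ with $\xi$ so that, with probability at least $0.9$, the real and ideal outputs agree on all $k^{29}$ pairs used by decoders. Choose the random keys independently of this coupling.

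The sets $Y_i^*=\{j:\xi_{ij}<p\}$ are independent and $p$-random. By Step 1, $Y_i=Y_i^*$ for all $i\in S$, except with probability at most
$$0.1+O(nk\cdot k^{-5/2})=0.1+o(1).$$

Fix $g_1,\dots,g_m$. The entropy of $\mathcal G$ is at most $k^3+mk^5tw\le2k^{22}$ bits. View $(i_1,\dots,i_n)$ as a uniform choice among $k^{23}$ random disjoint $n$-tuples of the remaining keys of $V$. The collections of sets $Y_i^*$ belonging to different tuples are independent. So their mutual informations with $\mathcal G$ sum to at most the entropy of $\mathcal G$. Consequently
$$I\big(\mathcal G;\,Y^*_{i_1},\dots,Y^*_{i_n}\ \big|\ g_1,\dots,g_m,i_1,\dots,i_n\big)\le2/k.$$

By Pinsker's inequality, up to total variation $o(1)$, these $n$ sets are independent $p$-random sets that are also independent of $(\mathcal G,i_1)$. The complement of the union of $n-1$ such sets is $\varepsilon$-random. Lemma 7 therefore gives
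$$\Pr[Y\text{ is novel for every member of }\mathcal M,\text{ and }T\text{ evades none}]\ge0.9-o(1).\tag{12}$$

**Step 5: contradiction.** Consider the event that $M\in\mathcal M$, the set $T$ does not evade $M$, the set $Y$ is novel for $M$, and $Y\cap T\subseteq W$. It depends only on $(\mathcal F,Y,T)$. By (8), (11) and (12), its probability is at least $0.78-o(1)$. By (∗) and the definition of evasion, its probability is at most $1/2+o(1)$. This is impossible for large $n$. ∎

## 5. Weighted sets

Following [2], give each coordinate $i$ an independent unit-rate Poisson process of *darts* in the quadrant of (weight, rank) pairs. A dart of coordinate $i$ *hits* $x$ if its weight is at most $x_i$. The hitting dart of least rank is a weighted MinHash.

The factor $\log(\|x\|_1+1/\|x\|_1)$ in [2] comes from generating these processes outward from a fixed scale. We avoid it by coupling from the past [14] across scales.

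**Lemma 8.** A unit-rate Poisson process on $(0,\infty)^2$ can be defined from a fully random hash function so that, for all $x,R>0$, its points in $(0,x]\times(0,R]$ are listed in a time whose root mean square is $O(1+xR)$.

*Proof.* First consider such a process abstractly. For $s\in\mathbb Z$, *strip* $s$ consists of the ranks in $(2^{s-1},2^s]$. Let $2^{-s}e_s$ be the least weight in strip $s$. Let $2^{-s}y_s$ be the least weight among all points of rank at most $2^s$. The $e_s$ are independent exponentials of mean 2, and $y_s$ is exponential of mean 1.

The variables $z_s=\min\{y_s,1\}$ satisfy $z_s=\min\{2z_{s-1},e_s,1\}$. They therefore form a stationary Markov chain. Given the whole chain, the $e_s$ are independent, with the following laws:

* if $z_s<\min\{2z_{s-1},1\}$, then $e_s=z_s$;
* otherwise, $e_s$ is $z_s$ plus an exponential of mean 2.

Now reverse the chain. Given $y_s$, the lightest point of rank at most $2^s$ has rank at most $2^{s-1}$ with probability $1/2$. In that case $y_{s-1}=y_s/2$. Otherwise $y_{s-1}-y_s/2$ is exponential of mean 1. (This is the autoregression of [6].) By memorylessness, the reversed chain for $z$ is
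$$z_{s-1}=\min\Big\{1,\ \tfrac12\big(z_s+\mathbf 1_{z_s=1}E'_s\big)+\beta_sE_s\Big\},\tag{13}$$
with independent fair bits $\beta_s$ and mean-one exponentials $E_s,E_s'$.

Whenever $\beta_sE_s\ge1$, equation (13) gives $z_{s-1}=1$ regardless of $z_s$. This happens with probability $1/(2e)$. Hence these independent variables almost surely determine the stationary chain.

Generate them by hashing $s$. To find $z_s$, scan upward to the first $s'>s$ with $\beta_{s'}E_{s'}\ge1$, and run (13) downward. Using further hash values, generate $e_s$ from its conditional law. Generate the later weights in strip $s$ by independent exponential gaps, and give all points of the strip independent uniform ranks in it. The resulting process has exactly the Poisson law.

For a query, let $s_0=\lceil\log R\rceil$ and take $s=s_0,s_0-1,\dots$. If $z_s>2^sx$, stop, since no point of rank at most $2^s$ has weight at most $x$. Otherwise list the points of strip $s$ with weight at most $x$, and keep those of rank at most $R$.

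The initial scan has geometric length. The number of listed points is Poisson with mean at most $2xR$. More than $h$ strips are listed with probability at most $\Pr[z_{s_0-h}\le2^{s_0-h}x]\le2xR\,2^{-h}$. All three quantities have root mean square $O(1+xR)$. ∎

*Proof of Theorem 3.* As in [2], label each dart with an independent uniform column. This splits the darts into $k$ independent Poisson processes. For $q=1,2,\dots$, list the hitting darts of rank at most $qk(1+\ln k)/\|x\|_1$, until every label appears. Output the dart of least rank for each label.

Round $q$ is reached with probability at most $e^{-(q-1)}$. By Lemma 8 and Minkowski's inequality, its cost has root mean square $O(n+qk(1+\ln k))$. By Cauchy–Schwarz, the expected total cost is at most
$$\sum_{q\ge1}e^{-(q-1)/2}\,O(n+qk(1+\ln k))=O(n+k\log k).\qquad∎$$

Finally, a reduction to unweighted sets in the spirit of [7] transfers Theorem 1 to normalized vectors.

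**Corollary 9.** Vectors with $1\le\|x\|_1=O(1)$ can be sketched in the expected time of Theorem 1 so that each column agrees with probability exactly $J$. Moreover, for an absolute constant $C$ and all $\tau>0$,
$$\Pr\Big[|X-kJ|>C\big(\sqrt{kJ(1-J)\tau}+b\tau\big)\Big]\le5e^{-\tau}.$$

*Proof.* Apply Theorem 1, with independent randomness, to the set of hitting darts of rank at most $k$. If this set is empty, raise the rank limit in steps of $k$ until a dart appears, and put the first hitting dart in every column. By Lemma 8, as in the preceding proof, finding the darts takes expected time $O(n+k)$.

For vectors $x,y$, let $N$ be the size of the union of their two dart sets. It is Poisson with mean at least $k$. Given $N\ge1$, the Jaccard similarity $J'$ of the two sets satisfies $NJ'\sim\operatorname{Bin}(N,J)$. Given $N=0$, the first darts agree with probability $J$. So each column agrees with probability $J$.

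The tail bound is trivial for $\tau>k/8$ when $C\ge8$. Otherwise $\Pr[N<k/2]\le e^{-k/8}\le e^{-\tau}$. Given $N\ge k/2$, Bernstein's inequality gives
$$k|J'-J|=O\big(\sqrt{kJ(1-J)\tau}+\tau\big)$$
except with probability $2e^{-\tau}$. Theorem 1 gives
$$|X-kJ'|=O\big(\sqrt{kJ'(1-J')\tau}+b\tau\big)$$
except with probability $2e^{-\tau}$. Combine these using $J'(1-J')\le J(1-J)+|J'-J|$. ∎
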